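\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}

\def\S{{\mathcal{S}}}
\def\I{{\mathcal{I}}}
\def\C{{\mathcal{C}}}
\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\newcommand{\iprod}[2]{\left\langle #1,#2 \right\rangle}
\newcommand{\setdef}[2]{\left\{ #1 \ \middle| \ #2 \right\}}

\title{Isometries of the class of ball-bodies in an arbitrary norm,\\ and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Artstein-Avidan, Chor and Florentin proved that every Hausdorff isometry of the class of Euclidean ball-bodies into itself is a rigid motion, possibly composed with the $c$-duality. We extend the classification to all finite dimensional normed spaces. On the summands of the unit ball, every isometry is a rigid motion composed with the $c$-duality of a direct factor of the ball. On the intersections of unit balls this description can fail, but every isometry is still surjective, and is a rigid motion composed with one of at most $2^n$ ``partial dualities''. We also prove stability, without assuming continuity or surjectivity: an $\eps$-isometry of the summands which fixes the origin is within $3\eps$ of a linear isometry. The constant $3$ is optimal in every dimension. For the Euclidean norm in dimension $n\ge 2$, the optimal constant tends to $2$ as $\eps\to0$.
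\end{abstract}

Let $X=(\RR^n,\|\cdot\|)$ be a normed space with unit ball $B$. A convex body is a non-empty compact convex set, and a rigid motion is an affine isometry of $X$. There are two natural classes of ball-bodies in $X$. The class $\S(X)$ consists of the summands of $B$, that is, the convex bodies $K$ with $K+L=B$ for some convex body $L$. The class $\I(X)$ consists of the convex bodies which are intersections of translates of $B$. Always $\S(X)\subseteq\I(X)$, and $B$ is called a generating set if the two coincide (see \cite{BP} and \cite[Section 3.2]{SchneiderBook}). This is so for the Euclidean ball, in which case the common class is denoted $\S_n$. We refer to \cite{BLNP,AF} for the geometry of $\S_n$, and to \cite{LNT,JMR} for that of $\I(X)$.

Both classes carry the Hausdorff metric of the norm,
\[
\delta(K,L)=\min\setdef{t\ge0}{K\subseteq L+tB,\ L\subseteq K+tB}=\max_{u\in\partial B^\circ}|h_K(u)-h_L(u)|,
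\]
where $B^\circ$ is the polar of $B$ and $h_K(u)=\max_{x\in K}\iprod{x}{u}$. Both are preserved by the $c$-duality
\[
K^c=\bigcap_{x\in K}(x+B)=\setdef{y}{K\subseteq y+B},
\]
which satisfies $K^{cc}=K$ on $\I(X)$. If $K-L=B$, then the cancellation law for Minkowski sums gives $L=K^c$ and $K=L^c$. Hence $h_{K^c}(u)=1-h_K(-u)$ for $K\in\S(X)$ and $u\in\partial B^\circ$, and the $c$-duality is an isometry of $\S(X)$.

For the space of all convex bodies in Euclidean space, the surjective isometries were determined by Schneider \cite{Schneider1975} and the general ones by Gruber and Lettl \cite{GL}. Schneider's theorem was recently extended to the bounded closed convex sets of any Banach space by Cheng, He, Liu and Zheng \cite{CHLZ}. Their proof uses surjectivity and the rays $(K+tB)_{t\ge0}$, and neither is available here. For ball-bodies, Artstein-Avidan, Chor and Florentin showed that an isometry of $\S_n$ has the form $K\mapsto gK$ or $K\mapsto gK^c$ with $g$ a rigid motion, first for surjective isometries \cite{ACF1} and then in general \cite{ACF2}. As far as we know, neither other norms nor approximate isometries have been treated.

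Our first theorem removes every assumption on the norm. We write $X=E\oplus_\infty F$ if $E,F$ are complementary subspaces, one of which may be $\{0\}$, and $B=(B\cap E)+(B\cap F)$. The corresponding projections of a body $K$ are denoted $K_E,K_F$, and $K_E^c$ is the $c$-dual of $K_E$ within $E$. Throughout, isometries are not assumed to be surjective.

\begin{theorem}\label{thm:summands}
Let $X$ be a finite dimensional normed space. A map $T:\S(X)\to\S(X)$ is an isometry if and only if there are a rigid motion $g$ and a decomposition $X=E\oplus_\infty F$ such that
\[
TK=g(K_E^c+K_F)\qquad\text{for all }K\in\S(X).
\]
\end{theorem}

A Euclidean space has only the two trivial decompositions, so this contains the theorem of \cite{ACF2}. One might expect the isometries of $\I(X)$ to have the same form. They need not, already when $B$ is an octahedron (Proposition~\ref{prop:octahedron}), and the correct statement requires a definition. Let $\Omega=-\Omega\subseteq\partial B^\circ$ be the set of exposed points of $B^\circ$. These are the gradients of the norm at its points of differentiability. If $B$ is a polytope then $\Omega$ consists of its facet normals, and if $B$ is smooth then $\Omega=\partial B^\circ$.

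\begin{definition}
Let $\C$ be $\S(X)$ or $\I(X)$, and let $A=-A\subseteq\Omega$. An isometry $D_A:\C\to\C$ is called the partial duality associated with $A$ if for all $K\in\C$,
\[
h_{D_AK}(u)=\begin{cases}1-h_K(-u), & u\in A,\\ h_K(u), & u\in\Omega\setminus A.\end{cases}
\]
\end{definition}

For a given $A$ there is at most one such map (Lemma~\ref{lem:omega}), and there may be none.

\begin{theorem}\label{thm:intersections}
Let $X$ be an $n$-dimensional normed space. Every isometry $T:\I(X)\to\I(X)$ is surjective, and equals $g\circ D_A$ for a rigid motion $g$ and a partial duality $D_A$. The partial dualities form a group isomorphic to $\mathbb{Z}_2^k$ with $k\le n$. Moreover:
\begin{enumerate}
\item[(i)] Suppose that $X$ has no subspace isometric to $\ell_\infty^2$ (for instance, $B$ is smooth or strictly convex), or that $\Omega$ is not covered by two linear hyperplanes. Then either $TK=gK$ for all $K$, or $TK=gK^c$ for all $K$.
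\item[(ii)] The $c$-duality is an isometry of $\I(X)$ if and only if $(1-\lambda)K+\lambda B\in\I(X)$ for all $K\in\I(X)$ and $\lambda\in[0,1]$. For smooth $B$, this happens if and only if $B$ is a generating set.
\end{enumerate}
\end{theorem}

In particular, if $B$ is smooth and not generating, the only isometries of $\I(X)$ are the rigid motions.

Our last theorem is quantitative, and is new also for $\S_n$. A map between metric spaces is an $\eps$-isometry if it changes each distance by at most $\eps$; it need not be continuous. Hyers and Ulam \cite{HU} asked whether such maps are close to isometries. For surjective maps between Banach spaces which fix the origin, the sharp bound is $2\eps$, by Omladi\v{c} and \v{S}emrl \cite{OS}. Bijective $\eps$-isometries of the space of all compact convex sets were studied in \cite{ZZL}. We write $O$ for the body $\{0\}$.

\begin{theorem}\label{thm:stability}
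Let $X$ be an $n$-dimensional normed space, let $\eps\ge0$, and let $T:\S(X)\to\S(X)$ be an $\eps$-isometry.
\begin{enumerate}
\item[(i)] If $TO=O$, there is a linear isometry $U$ of $X$ with $\delta(TK,UK)\le3\eps$ for all $K$.
\item[(ii)] If in addition $X$ is Euclidean and $n\ge2$, then $\delta(TK,UK)\le 2\eps+23\eps^{3/2}$ for all $K$.
\item[(iii)] There is $\eps_0>0$, depending only on $X$, such that if $\eps<\eps_0$ then, whatever $TO$ is, some isometry $\Phi$ of $\S(X)$ satisfies $\delta(TK,\Phi K)\le\frac52\eps$ for all $K$. If $B$ is smooth one may take $\eps_0=\frac12$, and the same conclusion with $5\eps$ holds for every $\eps$.
\end{enumerate}
\end{theorem}

The constant $3$ in (i) and the constant $2$ in (ii) cannot be lowered in any dimension (Proposition~\ref{prop:sharp}). We do not know whether the term $\eps^{3/2}$ in (ii) is needed, or what the best constant in (iii) is. Also, for the norms not covered by Theorem~\ref{thm:intersections}(i), we do not have a list of the sets $A$ for which $D_A$ exists on $\I(X)$.

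The proofs share their first step with \cite{ACF2}: ball-bodies are uniformly bounded, so $T$ induces an approximate isometry of $X$. The argument of \cite{ACF2} goes on to find a singleton in the image of $T$, using circumcenters and the fact that a Euclidean ball-body with empty interior is a point. This fact fails in general norms, and we argue differently. We fix $u\in\Omega$ and send bodies to infinity in a direction where the norm has gradient $u$. In the limit, the Hausdorff distance depends only on the ranges of $\iprod{\cdot}{u}$ on the bodies. This leaves a problem about intervals of length at most $2$, and shows that in each direction $u$ the map acts, up to a shift, as the identity or as the $c$-duality. It remains to fit the directions together. The limits we use are Busemann functions, and the use of smooth points of the norm to study non-surjective isometries goes back to Figiel \cite{Figiel}.

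From now on $\C$ stands for either $\S(X)$ or $\I(X)$. For the first step we need the following theorem of Dilworth \cite{Dilworth}.

\begin{fact}\label{fact:dilworth}
Let $X$ be a finite dimensional normed space and let $f:X\to X$ be an $\eps$-isometry with $f(0)=0$. Then there is a linear isometry $U$ of $X$ with $\|f(x)-Ux\|\le2\eps$ for all $x$.
\end{fact}

We call a map $T:\C\to\C$ \emph{normalized} if $\sup_K\delta(TK,K)<\infty$.

\begin{lemma}\label{lem:normalize}
For every $\eps$-isometry $T:\C\to\C$ there is a unique linear isometry $U$ of $X$ such that $U^{-1}T$ is normalized.
\end{lemma}

\begin{proof}
A body in $\C$ is within distance $2$ of each of its points. So any choice of points $f(x)\in T\{x\}$ defines an $(\eps+4)$-isometry of $X$. Fact~\ref{fact:dilworth}, applied to $f-f(0)$, gives a linear isometry $U$ with $f-U$ bounded. For $x\in K\in\C$,
\[
\delta(TK,UK)\le\delta(TK,T\{x\})+2+\|f(x)-Ux\|+2\le 6+\eps+\sup\|f-U\|.
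\]
Uniqueness holds since the difference of two distinct linear maps is unbounded.
\end{proof}

Next we check that the directions in $\Omega$ carry enough information. By Straszewicz's theorem \cite[Theorem 1.4.7]{SchneiderBook}, the closure of $\Omega$ contains every extreme point of $B^\circ$. Thus $\|x\|=\sup_{u\in\Omega}\iprod{x}{u}$, and $\Omega$ spans $\RR^n$.

\begin{lemma}\label{lem:omega}
Every $K\in\I(X)$ equals $\setdef{x}{\iprod{x}{u}\le h_K(u)\text{ for all }u\in\Omega}$. For $K,L\in\S(X)$ one has $\delta(K,L)=\sup_{u\in\Omega}|h_K(u)-h_L(u)|$.
\end{lemma}

\begin{proof}
The ball $B$, and hence also $K$, is an intersection of half-spaces with normals in $\Omega$. This is the first claim. For the second, write $u\in\partial B^\circ$ as a convex combination $\sum\lambda_iu_i$ of extreme points of $B^\circ$, so that $h_B(u)=1=\sum\lambda_ih_B(u_i)$. Both $h_K$ and $h_B-h_K$ are convex, which forces $h_K(u)=\sum\lambda_ih_K(u_i)$, and the same holds for $L$. So $|h_K-h_L|$ attains its maximum over $\partial B^\circ$ at an extreme point, and we conclude by continuity.
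\end{proof}

It follows that $D_A$ is determined by $A$, that $D_\emptyset$ is the identity, and that $D_AD_{A'}=D_{A\triangle A'}$ whenever $D_A$ and $D_{A'}$ exist. In particular partial dualities are commuting involutions, hence bijections. Since $y\in K^c$ if and only if $\iprod{y}{u}\le1-h_K(-u)$ for all $u\in\Omega$, the map $D_\Omega$, when it exists, is the $c$-duality.

We turn to the reduction to intervals. Let $w_K(u)=\frac12(h_K(u)+h_K(-u))$ be the half-width of $K$. When $u\in\Omega$ is fixed we abbreviate
\[
a(K)=h_K(u),\qquad b(K)=-h_K(-u),\qquad m(K)=\tfrac12(a(K)+b(K)),\qquad w(K)=w_K(u).
\]
Thus $[b(K),a(K)]$ is the range of $\iprod{\cdot}{u}$ on $K$, and $0\le w(K)\le1$ for $K\in\C$. Define
\[
\beta(K,L)=\max\{a(K)-a(L),\,b(K)-b(L)\}=m(K)-m(L)+|w(K)-w(L)|.
\]
The maximum equals its first term if $w(K)\ge w(L)$, and its second if $w(K)\le w(L)$. In particular, whenever $w(K)\le1$,
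\[
\beta(B,K)=1-a(K),\qquad\beta(O,K)=-b(K),\qquad\beta(K,O)=a(K).
\]
Choose $z\in\partial B$ at which the norm has gradient $u$. If $T$ is normalized and $K\in\C$, the bodies $T(K+tz)-tz$, $t\in\RR$, stay in a bounded set. By Blaschke's selection theorem we may choose a limit point $K^+$ of these bodies as $t\to+\infty$, and a limit point $K^-$ as $t\to-\infty$. Clearly $0\le w(K^\pm)\le1$.

\begin{lemma}\label{lem:limits}
Let $T:\C\to\C$ be a normalized $\eps$-isometry, let $u\in\Omega$ and let $K,L\in\C$. Then each of the numbers
\[
\beta(K^+,TL),\qquad\beta(TK,L^-),\qquad\beta(K^+,L^-)
\]
differs from $\beta(K,L)$ by at most $\eps$.
\end{lemma}

\begin{proof}
By differentiability, $\|tz+y\|=t+\iprod{y}{u}+o(1)$ as $t\to+\infty$, uniformly for $y$ in a bounded set. Hence, uniformly for convex bodies $M,N$ in a bounded set,
\begin{align*}
\delta(M+tz,N)&=\max\Big\{\max_{x\in M}\min_{y\in N}\|tz+x-y\|,\ \max_{y\in N}\min_{x\in M}\|tz+x-y\|\Big\}\\
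&=t+\beta(M,N)+o(1).
\end{align*}
Apply this to both distances in the inequality $|\delta(T(K+tz),T(L-sz))-\delta(K+tz,L-sz)|\le\eps$. As $s+t\to+\infty$ we get
\[
\big|\beta\big(T(K+tz)-tz,\ T(L-sz)+sz\big)-\beta(K,L)\big|\le\eps+o(1).
\]
The three claims follow by taking $s=0$, taking $t=0$, or letting both tend to infinity, along the sequences which define $K^+$ and $L^-$.
\end{proof}

The heart of the proof is the next proposition. We say that $T$ \emph{preserves} the direction $u$ if $w_{TB}(u)>w_{TO}(u)$, and \emph{reverses} it if $w_{TB}(u)<w_{TO}(u)$. Both conditions are unchanged when $u$ is replaced by $-u$.

\begin{prop}\label{prop:dichotomy}
Let $T:\C\to\C$ be a normalized $\eps$-isometry with $\eps<\frac12$, and let $u\in\Omega$. Then $|w_{TB}(u)-w_{TO}(u)|\ge1-2\eps$. If $T$ preserves $u$, then for all $K\in\C$ and $v=\pm u$,
\begin{equation}\label{eq:sandwich}
h_{TO}(v)-2\eps\ \le\ h_{TK}(v)-h_K(v)\ \le\ h_{TB}(v)-1+2\eps.
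\end{equation}
If $T$ reverses $u$, the same holds with $h_{TM}(v)$ replaced by $1-h_{TM}(-v)$ for $M=O,K,B$.
\end{prop}

\begin{proof}
Let $\varphi(s)=|w(B^+)-s|-|w(O^+)-s|$. In the following sum the midpoints cancel, and Lemma~\ref{lem:limits} gives
\[
\varphi(w(TO))-\varphi(w(TB))=\beta(B^+,TO)+\beta(O^+,TB)-\beta(O^+,TO)-\beta(B^+,TB)\ge2-4\eps>0.
\]
Since $\varphi$ is $2$-Lipschitz, the first claim follows.

Suppose $w(TO)<w(TB)$. If $w(B^+)\le w(O^+)$ then $\varphi$ is non-decreasing, which we have just excluded. So $w(O^+)<w(B^+)$, and $\varphi$ is constant on $(-\infty,w(O^+)]$ and on $[w(B^+),\infty)$. As it is not constant on $[w(TO),w(TB)]$, we must have $w(TO)<w(B^+)$ and $w(O^+)<w(TB)$. By Lemma~\ref{lem:limits} again,
\begin{align*}
a(B^+)-a(TO)&=\beta(B^+,TO)\ge1-\eps, & a(B^+)-a(TK)&\le\beta(B^+,TK)\le1-a(K)+\eps,\\
b(O^+)-b(TB)&=\beta(O^+,TB)\ge1-\eps, & b(O^+)-b(TK)&\le\beta(O^+,TK)\le-b(K)+\eps.
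\end{align*}
Subtracting within each row, we obtain $a(TK)-a(K)\ge a(TO)-2\eps$ and $b(TK)-b(K)\ge b(TB)+1-2\eps$. These are the left inequality of \eqref{eq:sandwich} for $v=u$ and the right one for $v=-u$. The other two follow by starting from $-u$.

If $T$ reverses $u$, replace the interval $[b,a]$ of each of the bodies $TM$ and $M^+$ by $[a-1,b+1]$. This keeps $m$ and replaces $w$ by $1-w$, so the values of $\beta$ between these bodies do not change. The argument above used only these values, and therefore applies to the new intervals.
\end{proof}

For $\eps=0$ this determines $T$ in each direction up to a shift. To see that the shifts come from a single translation, we apply $T$ twice.

\begin{prop}\label{prop:exact}
Let $T:\C\to\C$ be a normalized isometry and let $A\subseteq\Omega$ be the set of directions which it reverses. Then $D_A$ exists, and there is $x\in\RR^n$ with $TK=D_AK+x$ for all $K\in\C$.
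\end{prop}

\begin{proof}
Let $u\in\Omega\setminus A$. By Proposition~\ref{prop:dichotomy}, $w_{TO}(u)=0$ and $w_{TB}(u)=1$. When we add the inequalities \eqref{eq:sandwich} for $v=u$ and $v=-u$, both outer sides become $0$, so all of them are equalities. The same reasoning applies for $u\in A$. Thus there is an odd function $\gamma:\Omega\to\RR$ such that for all $K$,
\[
h_{TK}(u)=\begin{cases}1-h_K(-u)+\gamma(u), & u\in A,\\ h_K(u)+\gamma(u), & u\in\Omega\setminus A.\end{cases}
\]
Using this twice gives $h_{T(TO)}=2\gamma$ on all of $\Omega$. Since $\gamma$ is odd, $T(TO)$ has width zero in a spanning set of directions, so it is a point $2x$. Hence $\gamma(u)=\iprod{x}{u}$, and the isometry $K\mapsto TK-x$ is $D_A$.
\end{proof}

The last ingredient identifies the partial dualities of $\S(X)$. Note first that if $X=E\oplus_\infty F$, then $K\mapsto K_E^c+K_F$ is an isometry of $\S(X)$. Indeed, an intersection of translates of a product is a product, so $K=K_E+K_F$. Projecting the equation $K+L=B$, we see that $\S(X)$ is identified with $\S(E)\times\S(F)$, and under this identification $\delta(K,L)=\max\{\delta(K_E,L_E),\delta(K_F,L_F)\}$.

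\begin{lemma}\label{lem:direct}
Let $A\subseteq\Omega$, and suppose some $P\in\S(X)$ has $w_P=1$ on $A$ and $w_P=0$ on $\Omega\setminus A$. Then $D_A$ exists on $\S(X)$, and $D_AK=K_E^c+K_F$ for a decomposition $X=E\oplus_\infty F$.
\end{lemma}

\begin{proof}
Write $P+Q=B$. Translating $P$ and $Q$ by opposite vectors, we may assume both contain $0$. Let $E$ and $F$ be their linear spans. Then $E$ is orthogonal to $\Omega\setminus A$, and $F$ is orthogonal to $A$ because $w_Q=1-w_P$ on $\Omega$. So $E\cap F=\{0\}$. Together with $P+Q=B$ this gives $P=B\cap E$, $Q=B\cap F$ and $X=E\oplus_\infty F$. For $u\in\Omega\setminus A$, the support function of $K_E^c+K_F$ equals $h_{K_F}(u)=h_K(u)$. For $u\in A$ it equals $h_P(u)-h_{K_E}(-u)=1-h_K(-u)$.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:summands}]
We have seen that the maps in the statement are isometries. Conversely, by Lemma~\ref{lem:normalize} and Proposition~\ref{prop:exact}, an isometry has the form $g\circ D_A$. Apply Lemma~\ref{lem:direct} with $P=D_AO$.
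\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intersections}]
Again $T=g\circ D_A$, and so $T$ is surjective. Fix a basis of $\RR^n$ contained in $\Omega$. Intersecting $A$ with this basis defines a homomorphism from the group of partial dualities to $\mathbb{Z}_2^n$. It is injective: if $A$ misses the basis then $D_AO$ is a point, whereas $w_{D_AO}=1$ on $A$, so $A=\emptyset$.

(i) We must show that $A=\emptyset$ or $A=\Omega$. Otherwise take $u\in A$ and $u'\in\Omega\setminus A$. On $\Omega$, the support functions of $D_AO$ and $D_AB$ are the indicator functions of $A$ and of $\Omega\setminus A$. Choose $p\in D_AO$ and $q\in D_AB$ with $\iprod{p}{u}=\iprod{q}{u'}=1$. These are unit vectors with $\Omega\setminus A\subseteq p^\perp$ and $A\subseteq q^\perp$. So $\Omega$ is covered by two hyperplanes, and $\|sp+tq\|=\max\{|s|,|t|\}$ for all $s,t$. Both alternatives of the hypothesis fail.

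(ii) With $\lambda=t/(1+t)$, the condition says that $K+tB$ is an intersection of translates of $(1+t)B$. By cancellation, $K+tB\subseteq y+(1+t)B$ if and only if $y\in K^c$. So the condition is equivalent to
\begin{equation}\label{eq:parallel}
K+tB=\setdef{x}{\|x-y\|\le1+t\text{ for all }y\in K^c}\qquad\text{for all }K\in\I(X),\ t\ge0.
\end{equation}
If \eqref{eq:parallel} holds, then the inclusions $L\subseteq K+tB$ and $K^c\subseteq L^c+tB$ both mean that $\|x-y\|\le1+t$ for all $x\in L$ and $y\in K^c$. Hence the $c$-duality is an isometry.

Conversely, suppose that it is an isometry. It is normalized and $O^c=B$, so by Proposition~\ref{prop:exact} it equals $D_\Omega$. The inclusion $\subseteq$ in \eqref{eq:parallel} always holds. Let $x$ belong to the right hand side, and translate so that $0\in K$. For $u\in\Omega$,
\[
\iprod{x}{u}\le1+t-h_{K^c}(-u)=t+h_K(u).
\]
Take $\mu\in(0,1)$ so small that $\mu K\subseteq B$ and $\mu(t+\|x\|)<1$. We have $\mu K\in\I(X)$, because $\mu B=((1-\mu)B)^c$. The set $M=(\mu K)^c\cap(\mu x+B)$ contains $0$, so $M\in\I(X)$, and $\mu x\in M^c$. Let $y\in(\mu K)^c$. Then $\|y\|\le1$, and for all $u\in\Omega$,
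\[
\iprod{\mu x-y}{u}\le\mu t+h_{\mu K-y}(u)\le\mu t+1.
\]
So $\|y-\mu x\|\le1+\mu t$. With $s=\mu t/(1-\mu\|x\|)\in[0,1)$ we get
\[
\|(1-s)y-\mu x\|\le(1-s)(1+\mu t)+s\mu\|x\|\le1,
\]
and therefore $(1-s)y\in M$. This shows that $\delta(M,(\mu K)^c)\le s$. Hence $\operatorname{dist}(\mu x,\mu K)\le\delta(M^c,\mu K)\le s$. Dividing by $\mu$ and letting $\mu\to0$ gives $x\in K+tB$, which proves \eqref{eq:parallel}.

Finally, if $B$ is smooth then $\Omega=\partial B^\circ$, and the equality $K^c=D_\Omega K$ says that $K-K^c=B$. So $B$ is generating if the $c$-duality is an isometry of $\I(X)$. The converse holds since the $c$-duality is an isometry of $\S(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By Lemma~\ref{lem:normalize} we may assume that $T$ is normalized. By Lemma~\ref{lem:omega} it is enough to estimate support functions on $\Omega$.

(i) We prove, with no assumption on $TO$, that
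\begin{equation}\label{eq:three}
\delta(TK,K+x)\le3\eps+\delta(TO,\{x\})\qquad\text{for all }K\in\S(X),\ x\in\RR^n.
\end{equation}
Translating $T$, assume $x=0$, and put $r=\delta(TO,O)$. Fix $u\in\Omega$. Since $|a(TO)|,|b(TO)|\le r$, Lemma~\ref{lem:limits} gives
\begin{gather*}
a(B^+)+r\ge\beta(B^+,TO)\ge1-\eps,\qquad r-b(B^-)\ge\beta(TO,B^-)\ge1-\eps,\\
b(B^+)-b(B^-)\le\beta(B^+,B^-)\le\eps.
\end{gather*}
Thus $a(B^+)\ge1-\eps-r$ and $b(B^+)\le-1+2\eps+r$. All our intervals have length at most $2$, so
\[
a(B^+)-a(TK)\le\beta(B^+,TK)\le b(B^+)+2-a(TK).
\]
The middle term is within $\eps$ of $1-a(K)$. Therefore
\begin{equation}\label{eq:twothree}
-2\eps-r\le a(TK)-a(K)\le3\eps+r,
\end{equation}
which proves \eqref{eq:three}.

(ii) In view of (i) we may assume $0<\eps\le\frac1{100}$. Now $r=0$, and only the upper bound in \eqref{eq:twothree} needs improving. By (i), the bodies $TM$ and $M^\pm$ are within $3\eps$ of $M$, for every $M\in\S_n$. Put $\sigma=1-6\eps$ and $\rho=\sqrt{1-\sigma^2}\le\sqrt{12\eps}$.

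Suppose first that $w(K)\le\sigma$. Then $w(TK)\le1-3\eps\le w(B^+)$, so
\[
a(B^+)-a(TK)=\beta(B^+,TK)\ge1-a(K)-\eps.
\]
Since $a(B^+)=\beta(B^+,TO)\le1+\eps$, we get $a(TK)-a(K)\le2\eps$.

Suppose now that $w(K)>\sigma$. We compare $K$ with a body whose width $T$ can hardly increase. Let $v$ be a unit vector orthogonal to $u$. Any $M\in\S_n$ contains two points at distance at least $2w_M(u)$, so $M^c$ lies in a ball of radius $\sqrt{1-w_M(u)^2}$. As $w_{M^c}=1-w_M$ on the sphere,
\begin{equation}\label{eq:lens}
w_M(u)^2+(1-w_M(v))^2\le1.
\end{equation}
Let $L$ be the $c$-dual of the lens $(\sigma u+B)\cap(-\sigma u+B)$, so that $w_L(u)=\sigma$ and $1-w_L(v)=\rho$. Put $\sigma'=w_{L^-}(u)$ and $\rho'=1-w_{L^-}(v)\ge\rho-3\eps$. Inequality \eqref{eq:lens} passes to the limit $L^-$, so by Cauchy--Schwarz $\sigma\sigma'+\rho\rho'\le1=\sigma^2+\rho^2$. Hence $\sigma'-\sigma\le3\rho\eps/\sigma$. Also $-b(L^-)=\beta(TO,L^-)\ge-b(L)-\eps$, and so
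\[
a(L^-)=b(L^-)+2\sigma'\le a(L)+\eps+6\rho\eps/\sigma.
\]
Finally $w(K)>w(L)$, which gives $a(TK)-a(L^-)\le\beta(TK,L^-)\le a(K)-a(L)+\eps$. Adding the last two estimates,
\[
a(TK)-a(K)\le2\eps+\frac{6\sqrt{12}}{0.94}\,\eps^{3/2}\le2\eps+23\eps^{3/2}.
\]

(iii) Let $\eps<\frac12$, and let $A\subseteq\Omega$ be the set of directions reversed by $T$. We claim that $D_A$ exists if $\eps<\eps_0$. When $B$ is smooth, the function $w_{TB}-w_{TO}$ is even and continuous, and by Proposition~\ref{prop:dichotomy} it does not vanish on $\partial B^\circ$. So $A=\emptyset$ or $A=\Omega$, and $\eps_0=\frac12$ works. For a general norm, consider
\[
\theta(M)=\sup_{u\in\Omega}\min\{w_M(u),1-w_M(u)\}.
\]
This function is continuous and translation invariant on $\S(X)$, and the summands containing $0$ form a compact set. Hence there is $\eps_0\in(0,\frac14]$ such that every summand $M$ with $\theta(M)\le2\eps_0$ is within $\frac12$ of a summand $P$ with $\theta(P)=0$. By Proposition~\ref{prop:dichotomy}, $w_{TO}\ge1-2\eps$ on $A$ and $w_{TO}\le2\eps$ on $\Omega\setminus A$. So for $\eps<\eps_0$ we may take $M=TO$, and the resulting $P$ satisfies the hypothesis of Lemma~\ref{lem:direct}. The claim follows.

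Replacing $T$ by the normalized $\eps$-isometry $D_AT$, we may assume that $T$ preserves every direction in $\Omega$. We have $TB\subseteq TO+(1+\eps)B$. Adding $-(TB)^c$ to both sides and cancelling $B$ gives $0\in TO-(TB)^c+\eps B$. So there are $x\in TO$ and $y\in(TB)^c$ with $\|x-y\|\le\eps$. Since $TB\subseteq y+B$, \eqref{eq:sandwich} yields
\[
\iprod{x}{u}-2\eps\le h_{TK}(u)-h_K(u)\le\iprod{y}{u}+2\eps\qquad\text{for all }u\in\Omega.
\]
Therefore $\delta\big(TK,K+\frac{x+y}{2}\big)\le\frac52\eps$. If $\eps\ge\frac12$, then \eqref{eq:three} with $x\in(TO)^c$ gives the bound $3\eps+1\le5\eps$.
\end{proof}

It remains to give the examples promised above. The first two concern the constants in Theorem~\ref{thm:stability}. The one with constant $2$ adapts the standard example from the Hyers--Ulam problem on the line.

\begin{prop}\label{prop:sharp}
Let $0<\eps\le1$ and $n\ge1$. For every $X$ there is a normalized $\eps$-isometry $T$ of $\S(X)$ with $TO=O$ and $\delta(TK,K)=2\eps$ for some $K$. For $X=\ell_\infty^n$ there is one with $TO=O$ and $\delta(TK,K)=3\eps$ for some $K$.
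\end{prop}

By Lemma~\ref{lem:normalize}, no linear isometry other than the identity is at bounded distance from these maps. The case $n=1$ also shows that the assumption $n\ge2$ in Theorem~\ref{thm:stability}(ii) is needed.

\begin{proof}
For the first map take $\|e\|=\eps$, interchange the two bodies $O$ and $\{-e\}$, and then translate every body by $e$. This is an $\eps$-isometry which fixes $O$ and maps $\{-e\}$ to $\{e\}$.

For the second, it suffices to treat $n=1$, and then act on the first factor of $\S(\ell_\infty^n)=\S_1\times\dots\times\S_1$. After rescaling we may take $\eps=1$ and $B=[-R,R]$ with $R\ge1$, distances being measured by the usual absolute value. Our class consists of the intervals $K=[p,q]$ of length at most $2R$. Let $L=[-1,1]$ and $N=1+B$, and put $SL=\{1\}$ and $SN=B$. For every other $K$ let
\[
d=\delta(K,L)=\max\{|p+1|,|q-1|\},\qquad d'=\delta(K,SL)=\max\{1-p,q-1\},
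\]
and define $SK$ as follows.
\begin{enumerate}
\item[(a)] If $d'>d+1$, then $d'=1-p$ and $-p>d$, so $q-p>1$ and $p+q<1$. Put $SK=[p+1,q]$. Then $\delta(SK,SL)=-p\in[d,d+1]$.
\item[(b)] If $d'<d-1$, then $d=p+1$ and $p>d'$, so $q-p<1$ and $p+q>1$. Put $SK=[p,q+1]$. Then $\delta(SK,SL)=q\in[d-1,d]$.
\item[(c)] If $|d'-d|\le1$, put $SK=K$.
\end{enumerate}
In each case the distance to $L$ changes by at most $1$. Each endpoint moves to the right by $0$ or $1$, so the distance between two such intervals also changes by at most $1$. For the distances to $N$, note that for all intervals in the class,
\[
\delta([p,q],N)=R+\max\{p-1,1-q\},\qquad\delta([p,q],SN)=R+\max\{p,-q\}.
\]
In case (a), $\delta(K,N)=R+1-q$ and $\delta(SK,SN)\in[R-q,R+2-q]$. In case (b), $\delta(SK,SN)=R+p$ and $\delta(K,N)\in[R+p-1,R+p]$. In case (c) we use $\delta(N,SN)=1$. Lastly, $\delta(L,N)=R$ and $\delta(SL,SN)=R+1$. So $S$ is a normalized $1$-isometry, and so is $TK=(S(K^c+1))^c$. We have $TO=(SN)^c=O$, and for $K=[-2,0]^c$ we have $\delta(TK,K)=\delta(\{1\},[-2,0])=3$.
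\end{proof}

The next example shows that Theorem~\ref{thm:summands} is false for $\I(X)$. An octahedron is not a prism, so $\ell_1^3$ has only the trivial decompositions.

\begin{prop}\label{prop:octahedron}
The class $\I(\ell_1^3)$ admits $2^3$ partial dualities. Six of them map points to segments.
\end{prop}

\begin{proof}
We realize $\ell_1^3$ as the subspace $X=\{x_1+x_2+x_3+x_4=0\}$ of $\ell_\infty^4$, whose unit ball has the six permutations of $(1,1,-1,-1)$ as vertices. Then $\Omega$ consists of the functionals $\pm x_i$. Call a box $\prod[b_i,a_i]$ \emph{tight} if each $[b_i,a_i]$ is the range of $x_i$ on the intersection of the box with $X$. In terms of the midpoints $m_i$ and half-lengths $w_i$ of the sides, this means
\begin{equation}\label{eq:tight}
\Big|\sum_j m_j\Big|+w_i\le\sum_{j\ne i}w_j\qquad\text{for }i=1,\dots,4.
\end{equation}
Each $K\in\I(X)$ is cut out of $X$ by a unique tight box, and $K^c$ is cut out by the \emph{dual box} $\prod[a_i-1,b_i+1]$, which has midpoints $m_i$ and half-lengths $1-w_i$.

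The dual box is tight too. Otherwise we may assume by symmetry that $\min_{y\in K^c}y_1>a_1-1$. Then in the description of $K$ as $(K^c)^c$ by a box, the upper bound on $x_1$ is not attained. At a point of $K$ maximizing $x_1$, the other three coordinates must therefore be minimal, so $a_1+b_2+b_3+b_4=0$. In the same way, a point of $K^c$ minimizing $y_1$ has $y_j=b_j+1$ for $j\ne1$. Thus $y_1=a_1-3$, a contradiction.

Conversely, if a box with $w\in[0,1]^4$ and its dual are both tight, the body it cuts out satisfies $K^{cc}=K$. By \eqref{eq:tight}, $\I(X)$ is thus parametrized by the pairs $(m,w)\in\RR^4\times[0,1]^4$ with
\[
\sum_j|w_j-\eta_j|\ge1+\Big|\sum_jm_j\Big|\qquad\text{for all }\eta\in\{0,1\}^4\text{ with an odd number of ones}.
\]
This set is invariant under the eight maps which replace $w_i$ by $1-w_i$ for an even number of indices. They preserve
\[
\delta'(K,K')=\max_{u\in\Omega}|h_K(u)-h_{K'}(u)|=\max_i\big(|m_i-m_i'|+|w_i-w_i'|\big),
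\]
and the six which change exactly two indices map points to segments.

It remains to see that $\delta'=\delta$. Let $K$ have the tight box $\prod[b_i,a_i]$, and let $x\in X$ satisfy $b_i-t\le x_i\le a_i+t$ for all $i$. We need $x\in K+tB$. In terms of the non-empty intervals $J_i=[b_i,a_i]\cap[x_i-t,x_i+t]$, this says that $\sum\min J_i\le0\le\sum\max J_i$. If $\min J_j=b_j$ for all $j$ except possibly one index $i$, then $\sum\min J_j\le a_i+\sum_{j\ne i}b_j\le0$ by tightness. Otherwise $\min J_j=x_j-t$ for two indices, while $\min J_j\le x_j+t$ for the other two, and the sum is again at most $0$. The second inequality is symmetric.
\end{proof}

\begin{rem}
The $c$-duality is thus an isometry of $\I(\ell_1^3)$, although the octahedron is not a generating set. It is not an isometry of $\I(X)$ for the subspace $X=\{\sum x_i=0\}$ of $\ell_\infty^5$. Indeed, the segment $K=B\cap\{x_1=x_2=x_3=0\}$ and the hexagon $B\cap\{x_4=x_5=0\}$ are $c$-duals of each other, and \eqref{eq:parallel} fails for $t=2$ at $x=(-2,-2,-2,3,3)$.
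\end{rem}

\begin{rem}
Finite dimensionality cannot be dropped, even for the Euclidean norm. Let $(e_k)$ be an orthonormal basis of $\ell_2$ and let $\mathcal U$ be a free ultrafilter on $\mathbb{N}$. For a bounded closed convex $K\subseteq\ell_2$, define $TK\subseteq\ell_2\oplus_2\RR\cong\ell_2$ by $h_{TK}(u,s)=\lim_{\mathcal U}h_K(u+se_k)$. Since $\|u+se_k\|\to\|(u,s)\|$ and $h_{TK}(u,0)=h_K(u)$, this is an isometry which maps the unit ball to the unit ball. It is Minkowski additive, so it maps summands to summands. Its image omits the point $(0,1)$, because $TK=\{(0,1)\}$ would force $K=O$, while $TO=O$.
\end{rem}

\end{document}
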